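# Faster Algorithms for Temporal Paths under Waiting Time Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path in a temporal graph is Δ-restless if its time stamps never decrease and consecutive stamps differ by at most Δ. Casteigts, Himmel, Molter, and Zschoche showed that finding such a path is NP-hard, but fixed-parameter tractable for the path length $k$ and for the timed feedback vertex number $x$. We improve both algorithms.

For every fixed $\varepsilon>0$, we give a deterministic algorithm whose running time has exponential factor $(2+\varepsilon)^{k-d}$, where $d$ is the temporal distance between the endpoints. The best previous factors were $2^k$ and $4^{k-d}$, both randomized. For a given timed feedback vertex set, we reduce the factor $6^x x!$ to $3^x$. We also show that a subexponential dependence on $k$, $k-d$, or $x$ is possible if and only if FPT = W[1].

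## 1 Introduction

Many processes on a changing network cannot pause for long. An infected person stops being contagious, and a router drops a packet that it has held for too long. If, in addition, no vertex can take part twice, then the routes of such a process are the *restless temporal paths* of Casteigts et al. [7].

For an example, let $\Delta=1$. Take the edge $sa$ at time 1, the edges $sb$ and $ab$ at time 2, the edges $bc$ and $ca$ at time 3, and the edge $az$ at time 4. The shortest temporal path $(s,a,z)$ has length $d=2$, but it waits too long at $a$. The walk $(s,a,b,c,a,z)$ never waits too long, but it repeats a vertex. The shortest restless path is $(s,b,c,a,z)$, of length $k=4$. Our first algorithm is exponential only in the difference $k-d$.

**Related work.** We omit polynomial factors in this discussion. Restless *walks* can be found in polynomial time [4]. For paths, Casteigts et al. [7] gave a randomized $2^k$ algorithm and a deterministic $2^{O(k)}$ algorithm. Thejaswi et al. [18] improved the polynomial factor of the former. Zschoche [20] obtained randomized time $4^{k-d}$ by cutting a solution into pieces of length about $2(k-d)$. Nederlof's dynamic representative sets [16] derandomize these bounds at subexponential cost.

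The static counterpart of the parameter $k-d$ is Exact Detour, which asks for an $(s,z)$-path exactly $g$ edges longer than a shortest one. On digraphs, the algorithm of Bezáková et al. [5] takes time $4^g$. Akmal et al. [2] asked whether detours can be found as fast as $k$-paths, for which the best known base on digraphs is 2 [19, 16].

The timed feedback vertex number was introduced in [7], together with a $6^x x!$ algorithm, and has since been used for other problems [9, 11]. The running time lower bounds in [7] assume the Exponential Time Hypothesis, which has recently been reported to be false. Like [1, 14, 15], we assume FPT ≠ W[1] instead.

**Our contributions.** All our algorithms are deterministic.

| Parameter | Previously | This paper |
|---|---|---|
| $k-d$ | $4^{k-d}$, randomized [20] | $(2+\varepsilon)^{k-d}$ (Theorem 5) |
| $x$, set given | $6^x x!$ [7] | $3^x$, polynomial space (Theorem 15) |
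| $x$, set not given | $6^x x!$ [7] | $4^x$ (Theorem 15) |

Theorem 5 also improves exponentially on $2^k$ whenever $d$ is at least a constant fraction of $k$. The degree of its polynomial factor depends on $\varepsilon$. A base below 2 would give a base below 2 for $k$-Path on bipartite digraphs (Observation 2), and we know of no such algorithm. The same method gives base $2+\varepsilon$ for Exact Detour on digraphs.

A linear exponent is optimal for $k$, $k-d$, and $x$ precisely if FPT ≠ W[1] (Corollary 19). We also answer a question from [7]: the problem is W[1]-hard for the smaller parameter in which only the *temporal* cycles have to be destroyed (Proposition 4).

## 2 Preliminaries

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]:=[1,b]$.

**Temporal graphs.** A *temporal graph* $\mathcal G=(V,(E_t)_{t\in[\ell]})$ is a sequence of simple undirected graphs on the vertex set $V$. Its size is $|\mathcal G|:=|V|+\sum_t\max\{1,|E_t|\}$, and its *underlying graph* is $G_\downarrow(\mathcal G):=(V,\bigcup_tE_t)$. For $\{v,w\}\in E_t$, the pair $(\{v,w\},t)$ is a *time edge* with *time stamp* $t$. Its endpoints are the *vertex appearances* $(v,t)$ and $(w,t)$.

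A *temporal $(v_0,v_j)$-walk* of length $j$ is a sequence of time edges $(\{v_{i-1},v_i\},t_i)$, $i\in[j]$, with $t_1\le\dots\le t_j$. It is a *path* if the $v_i$ are distinct. It is *Δ-restless* if $t_{i+1}-t_i\le\Delta$ for all $i<j$.

> **Short Restless Temporal Path**
> *Input:* A temporal graph $\mathcal G$, distinct vertices $s,z$, and integers $\Delta,k$.
> *Question:* Does $\mathcal G$ contain a Δ-restless temporal $(s,z)$-path of length at most $k$?

Restless Temporal Path is the case $k=|V|-1$. Let $d$ be the minimum length of a temporal $(s,z)$-path without waiting restrictions. It is computable in polynomial time, and we may assume $d\le k<|V|$.

For $X\subseteq V\times[\ell]$, let $\mathcal G-X$ arise by deleting all time edges with an endpoint in $X$. If $G_\downarrow(\mathcal G-X)$ is a forest, then $X$ is a *timed feedback vertex set*. The *timed feedback vertex number* is the minimum size of such a set.

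**Parameterized complexity.** We use the terminology of [8]. By $2^{o(p)}$ we mean $2^{p/\delta(p)}$ for a computable, positive, non-decreasing, unbounded function $\delta$. A *monotone circuit* has inputs $0$, $1$, and variables, and binary addition and multiplication gates.

## 3 Hardness results for restless temporal paths

We first determine how much room for improvement there is.

**Theorem 1.** *Each of the following implies* FPT = W[1].

1. *Short Restless Temporal Path can be solved in $2^{o(k)}|\mathcal G|^{O(1)}$ time.*
2. *Restless Temporal Path can be solved in $2^{o(x)}|\mathcal G|^{O(1)}$ time, given a timed feedback vertex set of size $x$.*

**The length of the path.** Time stamps can impose directions on a bipartite graph.

**Observation 2.** *Let $H$ be a bipartite digraph with sides $U_0,U_1$. Deciding whether $H$ has a path on $q$ vertices starting in $U_1$ reduces in polynomial time to Short Restless Temporal Path with $k=q+1$.*

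*Proof.* Set $\Delta=1$. Join $s$ to all of $U_1$ at time 1, and join $z$ to all of $U_{q\bmod2}$ at time $q+1$. For $i\in[q-1]$, let $E_{i+1}$ consist of the arcs leaving $U_{i\bmod 2}$, with their directions removed.

In a solution, the $i$-th edge must have time stamp $i$. By induction, the $i$-th inner vertex lies in $U_{i\bmod2}$ and all arcs are traversed forwards. Conversely, a path on $q$ vertices starting in $U_1$ extends to a solution. ∎

**The timed feedback vertex number.** We pass through Job Interval Selection. Its input consists of $r$ *jobs*, each a family of non-empty integer intervals. The task is to choose one interval per job such that the chosen intervals are pairwise disjoint. The layout of the next reduction is that of Grid Tiling [8].

**Lemma 3.** *Deciding whether an $n$-vertex graph has a clique of size $\kappa\in[2,n]$ reduces in polynomial time to Job Interval Selection with $O(\kappa^2\log n)$ jobs on $O(\kappa^2n^2)$ consecutive points.*

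*Proof.* Let $m=\lceil\log_2n\rceil$, $N=2^m$, and $C=N^2-1$. Regard the vertices as numbers in $[0,N-1]$. Each *cell* $(i,j)\in\mathbb Z_\kappa^2$ receives its own block of $2C$ consecutive points, split into a left and a right half. It also receives the following jobs.

*Marker job.* Call a pair $(u,v)$ of vertices *allowed* if $i=j$ and $u=v$, or if $i\ne j$ and $u,v$ are adjacent. For each allowed pair, the job contains the interval of $C$ points that begins after the first $u+Nv$ points of the block. This interval leaves $u+Nv$ points free in the left half and $(N-1-u)+N(N-1-v)$ points free in the right half.

*Bit jobs.* For each $b\in[0,2m-1]$, there is a job whose intervals have $2^b$ points. It may be placed anywhere in the left half of $(i,j)$. It may instead be placed anywhere in the right half of $(i,j+1)$ if $b<m$, or of $(i+1,j)$ if $b\ge m$.

(⇐) The jobs of each cell have total size $2C$, so a solution covers every point. Let $(u_{ij},v_{ij})$ be the pair chosen by the marker of $(i,j)$. The bit jobs in the left half of $(i,j)$ must form the binary expansion of $u_{ij}+Nv_{ij}$. Hence the bit jobs in the right half of $(i,j)$ have total size
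$$(N-1-u_{i,j-1})+N(N-1-v_{i-1,j}).$$
Comparing this with the free space gives $u_{i,j-1}=u_{ij}$ and $v_{i-1,j}=v_{ij}$. Thus $(u_{ij},v_{ij})=(u_{ii},u_{jj})$, and the vertices $u_{ii}$ form a clique.

(⇒) Given a clique $(u_i)_{i\in\mathbb Z_\kappa}$, choose the pair $(u_i,u_j)$ in cell $(i,j)$ and distribute the bit jobs as above. The free part of each half is an interval of exactly the required size. ∎

*Proof of Theorem 1.* A $2^{o(k)}n^{O(1)}$-time algorithm for Directed $k$-Path implies FPT = W[1] [1, Theorem 1.3; 14, Proposition 3.3]. Subdivide all arcs and apply Observation 2, with $U_1$ the set of original vertices and $q=2k-1$. This proves part 1.

For part 2, take the instance of Lemma 3, with jobs $J_1,\dots,J_r$. List its intervals as $I_1,\dots,I_M$, keeping copies from different jobs apart. Set $\Delta=1$ and $t_j=j(2M+2)+1$. Create vertices $s=w_0,w_1,\dots,w_r=z$ and a vertex $p_a$ for each point $a$.

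For $I_i=[a,b]\in J_j$, let $\tau_i=t_{j-1}+2i$. Add a *route* $R_i$ consisting of

- a path from $w_{j-1}$ to $p_a$ with new inner vertices and stamps $t_{j-1},t_{j-1}+1,\dots,\tau_i$;
- the path $p_a,p_{a+1},\dots,p_b$ at time $\tau_i$;
- a path from $p_b$ to $w_j$ with new inner vertices and stamps $\tau_i,\tau_i+1,\dots,t_j$.

The values $\tau_i$ differ pairwise by at least two, so a restless path cannot change routes at a vertex $p_a$. From $w_j$, it cannot follow a route backwards beyond one edge, since the stamps would decrease. The restless $(s,z)$-paths are therefore exactly the concatenations of one route per job whose intervals are disjoint.

Deleting the $x=r+1$ appearances $(w_j,t_j)$ leaves a forest. We have $x\le c\kappa^2\log_2n$ for a constant $c$, and we finish with the standard argument of [6, 15]. If $\delta(x)\ge c\kappa^2$, then $2^{x/\delta(x)}\le n$. Otherwise, $x$ is bounded by a computable function of $\kappa$. In both cases Clique is solved in FPT time. ∎

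**Destroying only the temporal cycles.** A *temporal cycle* is a temporal walk of length at least three that returns to its first vertex and has no other repetition (cf. [12]).

**Proposition 4.** *Restless Temporal Path is* W[1]*-hard when parameterized by the minimum number of vertex appearances, or of time edges, whose removal destroys all temporal cycles.*

*Proof.* Linking $\kappa$ pairs $(s_i,z_i)$ of distinct terminals by vertex-disjoint paths in an acyclic digraph is W[1]-hard for $\kappa$. This follows from the arc-disjoint version [17] by taking line digraphs.

Replace each arc by a directed path of $2\kappa+1$ arcs. Number the $m$ resulting arcs by $1,\dots,m$ such that the numbers increase along every directed path. Set $\Delta=m$ and $T_i=3(i-1)m+1$. In *round* $i\in[\kappa]$, arc $j$ appears as an undirected edge at time $T_i+j$. Add $\{s,s_1\}$ at time $T_1$ and $\{z_\kappa,z\}$ at time $T_\kappa+m$. For $i<\kappa$, add a *connector* from $z_i$ to $s_{i+1}$: a path with two new inner vertices and stamps $T_i+m$, $T_i+2m$, $T_{i+1}$.

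A restless path can move to the next round only through a connector. Within a round, it can traverse a subdivided arc only forwards. Thus restless $(s,z)$-paths correspond to systems of disjoint $(s_i,z_i)$-paths.

Now remove the middle time edge of each of the $\kappa-1$ connectors, or one of its endpoints. By acyclicity, a remaining temporal cycle traverses some subdivided arc backwards. Wherever the cycle starts, it uses at least $\kappa+1$ edges of this arc consecutively. Their numbers decrease, so their rounds strictly increase. This is impossible with $\kappa$ rounds. ∎

## 4 A faster algorithm for short restless temporal paths

This section proves our main result. Constant factors may depend on $\varepsilon$.

**Theorem 5.** *For every fixed $\varepsilon\in(0,\frac12]$, Short Restless Temporal Path can be solved deterministically in time*
$$(2+\varepsilon)^{k-d}\cdot|\mathcal G|^{O(\varepsilon^{-1}\log\varepsilon^{-1})}.$$

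Like [5, 20], we first reduce to pieces with about $2(k-d)$ vertices. Those algorithms then pay a factor of two for each vertex of a piece. We instead build a piece in order of decreasing distance to $z$. In this order, only about $k-d$ vertices at any moment can take part in a collision between the built and the unbuilt part.

**Reduction to leveled digraphs.**

**Definition 6.** A *leveled digraph* is a digraph $D$ with a vertex coloring $c$ and *levels* $h\colon V(D)\to\mathbb Z$ such that

- (L1) $h(w)\ge h(v)-1$ for every arc $(v,w)$, and
- (L2) if $w$ is reachable from $v$ and $c(v)=c(w)$, then $h(v)\le h(w)$.

A walk is *colorful* if no color occurs at two of its positions. The *excess* of an $(a,b)$-walk of length $k$ is $k-h(a)+h(b)$.

Excess is additive along a walk, and by (L1) it is non-negative. Induced subdigraphs of leveled digraphs are leveled.

**Theorem 7.** *Fix $\varepsilon\in(0,\frac12]$. Given a leveled digraph $D$, vertices $a,b$, and an integer $k$ with $g:=k-h(a)+h(b)\ge0$, one can decide in $(2+\varepsilon)^g|D|^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$ time whether there is a colorful $(a,b)$-walk of length exactly $k$.*

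*Proof of Theorem 5 from Theorem 7.* We combine the time expansion of [7] with the distances of [20]. Let $h(v,t)$ be the minimum length of a temporal $(v,z)$-walk whose stamps are all at least $t$. In particular, $h(z,t)=0$.

The vertices of $D$ are $(s,0)$ and all $(v,t)\in V\times[\ell]$ with finite $h(v,t)$. Set $c(v,t)=v$. There is an arc from $(v,t)$ to $(w,t')$ if $\{v,w\}\in E_{t'}$ and either $t=0$ or $t\le t'\le t+\Delta$.

Prepending a time edge to a walk shows (L1). Condition (L2) holds because time never decreases along an arc and $h(v,t)$ is non-decreasing in $t$. The colorful walks from $(s,0)$ to the vertices $(z,t)$ are exactly the restless $(s,z)$-paths. Since $h(s,0)=d$, it suffices to apply Theorem 7 for each $t$ and each length in $[d,k]$. ∎

In a static digraph, discard the vertices that cannot reach $z$, give each remaining vertex its own color, and let $h$ be the distance to $z$. This yields the following.

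**Corollary 8.** *For every fixed $\varepsilon\in(0,\frac12]$, one can decide deterministically in $(2+\varepsilon)^gn^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$ time whether an $n$-vertex digraph has an $(s,z)$-path of length $\operatorname{dist}(s,z)+g$.*

**Reduction to short walks.** We turn to Theorem 7, where we may assume $k<|V(D)|$. An arc $(v,w)$ *climbs over* an integer $\theta$ if $h(v)\le\theta<h(w)$. The number of integers over which an arc climbs is at most its excess. Consequently,

$$\text{a walk of excess at most } g \text{ climbs over at most } g \text{ integers, counted with multiplicity.}\tag{1}$$

Call an instance *$g$-short* if $k\le2g$ and $k-h(a)+h(b)\le g$. The next lemma is the decomposition of [5, 20] in our setting.

**Lemma 9.** *An instance of excess $g$ can be decided in polynomial time, given the answers to polynomially many $g$-short instances on induced subdigraphs.*

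*Proof.* For each two occurring levels $\alpha\le\beta$, solve all $g$-short instances on the subdigraph induced by the levels in $[\alpha,\beta]$. Call each positive instance a *block* with range $[\alpha,\beta]$. By dynamic programming, decide whether blocks with disjoint, decreasing ranges can be joined by single arcs into an $(a,b)$-walk of length $k$. A state consists of the last vertex, the last range, and the length so far. By (L2), such a sequence of blocks yields a colorful walk.

Conversely, let $P$ be a solution. Cut $P$ at every arc that goes from level $\theta+1$ to level $\theta$ for some $\theta$ over which $P$ never climbs. All levels before such an arc exceed $\theta$, and all levels after it are at most $\theta$. The pieces therefore have disjoint, decreasing ranges.

Consider a piece from $a'$ to $b'$. By (L1), it contains an arc from level $\theta+1$ to level $\theta$ for each $\theta\in[h(b'),h(a')-1]$. Since this arc was not cut, $P$ climbs over $\theta$. Now (1) gives $h(a')-h(b')\le g$. The piece has excess at most $g$, so its length is at most $2g$. ∎

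**Two tools.** Fix an integer $\rho\ge2$. The first tool is a known variant of color coding [3]; compare [14, Lemma 2.1].

**Lemma 10.** *Given an $n$-element set and $L\ge2$, one can compute in $\exp(L/\rho+o(L))\,n^{O(1)}$ time a family of maps from this set to $[4\rho L]$ such that each subset of size at most $L$ is mapped injectively by one of them.*

*Proof.* By [10], polynomially many maps reduce the universe to $[L^2]$. Let $m=\lceil\sqrt L\rceil$. A random map $[L^2]\to[\rho m]$ is injective on a given set of at most $m$ elements with probability at least
$$\prod_{i<m}\Bigl(1-\frac i{\rho m}\Bigr)\ge\exp(-m/\rho).$$
There are $L^{O(m)}$ such sets. Choosing maps greedily by conditional expectations, we obtain in $L^{O(m)}$ time a family of $\exp(m/\rho)L^{O(1)}$ maps that serves all of them.

Now take every partition of $[L^2]$ into $m$ intervals and every choice of one such map per interval, using disjoint ranges for different intervals. This gives $L^{O(m)}\exp(m^2/\rho)$ maps into $[\rho m^2]\subseteq[4\rho L]$. They suffice because every set of size at most $L$ has at most $m$ elements in each interval of some partition. ∎

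For the second tool, a *program* over $[u]$ is an acyclic digraph $\Gamma$ with a designated source and sink. Each arc is unlabeled, *inserts* an element $e\in[u]$, or *checks* an element $e\in[u]$. A path is *safe* if it never checks an element that it has inserted before. The *width* of a source–sink path is the maximum, over its vertices, of the number of earlier insertions plus the number of later checks.

The next proof adapts Nederlof's technique [16] of keeping universal sets in buckets and updating one bucket at a time. We separate checks from insertions, so that the cost depends on the width and not on the number of elements used.

**Lemma 11.** *Given a program $\Gamma$ over $[u]$ and $K\le u$, there is a $2^{K+O(\sqrt u\log u)}|\Gamma|^{O(1)}$-time algorithm that accepts if $\Gamma$ has a safe source–sink path of width at most $K$, and rejects if $\Gamma$ has no safe source–sink path.*

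*Proof.* Let $m=\lceil\sqrt u\rceil$, and partition $[u]$ into sets $U_1,\dots,U_m$ of size at most $m$. For $i\in[m]$ and $j\in[0,K]$, we compute a family $\mathcal U_{i,j}$ of subsets of $U_i$ with the following property: for all disjoint $S,Y\subseteq U_i$ with $|S|+|Y|\le j$, some member contains $S$ and avoids $Y$. There are at most $3^m$ such pairs, and a random subset serves each with probability at least $2^{-j}$. Hence a greedy choice gives $|\mathcal U_{i,j}|\le2m\cdot2^j$ in $2^{O(m)}$ time.

*The table.* An *entry* is a tuple $(\gamma,p,q,F)$, where

- $\gamma$ is a vertex of $\Gamma$;
- $p,q\in[0,K]^m$ satisfy $\sum_i(p_i+q_i)\le K$;
- $F\subseteq[u]$ satisfies $F\cap U_i\in\mathcal U_{i,p_i+q_i}$ for all $i$.

Each vertex has at most $(K+1)^{2m}(2m)^m2^K$ entries.

Mark all entries of the source, and process the vertices in topological order. An unlabeled arc copies the marks from its tail to its head. An arc $(\gamma,\gamma')$ that inserts or checks $e\in U_i$ marks $(\gamma',p',q',F')$ if the following holds. There are admissible vectors $p,q$ that agree with $p',q'$ outside coordinate $i$, and a set $S\subseteq F'\cap U_i$ with $|S|\le p_i$, such that

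- (a) every entry $(\gamma,p,q,F)$ with $S\subseteq F$ and $F\setminus U_i=F'\setminus U_i$ is marked;
- (b) for an insertion, $e\in F'$ and $q_i=q_i'$; for a check, $e\notin S$ and $q_i=q_i'+1$.

Each such test takes $2^{O(m)}$ table lookups, which gives the claimed time. We accept if some entry of the sink is marked.

*Soundness.* We claim the following. If $(\gamma,p,q,F)$ is marked and $Y\subseteq[u]\setminus F$ satisfies $|Y\cap U_j|\le q_j$ for all $j$, then some safe path from the source to $\gamma$ inserts no element of $Y$. Taking $Y=\emptyset$ at the sink then proves soundness.

The claim holds at the source and is preserved by unlabeled arcs. Let $(\gamma',p',q',F')$ be marked by a labeled arc, and let $Y'$ be a set as in the claim. Put $Y=Y'$ for an insertion and $Y=Y'\cup\{e\}$ for a check. Then $S\cap Y=\emptyset$ and $|Y\cap U_i|\le q_i$. So some $F_i\in\mathcal U_{i,p_i+q_i}$ contains $S$ and avoids $Y$.

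By (a), the entry $(\gamma,p,q,(F'\setminus U_i)\cup F_i)$ is marked. Induction yields a safe path to $\gamma$ that inserts no element of $Y$. Append the arc. If it is an insertion, then $e\in F'$, so $e\notin Y'$. If it is a check, then $e\in Y$, so the path remains safe.

*Completeness.* Fix a safe source–sink path of width at most $K$. For a vertex $\gamma$ on it, let $I_\gamma$ be the set of elements inserted before $\gamma$. Let $p_i$ count the earlier insertions from $U_i$, and let $q_i$ count the later checks from $U_i$. By induction along the path, every entry $(\gamma,p,q,F)$ with $I_\gamma\subseteq F$ is marked: at a labeled arc leaving $\gamma$, the set $S=I_\gamma\cap U_i$ satisfies (a) and (b). By the choice of the families $\mathcal U_{i,j}$, the sink has at least one such entry. ∎

**Planning a walk.** Fix a $g$-short instance, where we may assume $g\ge1$. Let $N=k+1$ and $B=\lceil g/\rho\rceil$. For an *offset* $\sigma\in[0,B-1]$, the *band* of a vertex $v$ is $\lfloor(h(v)-\sigma)/B\rfloor$.

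A plan fixes a constant number of vertices of the walk. It also names a set $A$ of positions whose colors will not be inserted, and a set $Z$ of positions whose colors will not be checked.

**Definition 12.** A *plan* consists of

- an offset;
- a partition of $[N]$ into at most $12\rho+2$ intervals, called *segments*;
- two sets $A,Z\subseteq[N]$, each a union of segments;
- a vertex of $D$, called an *anchor*, for the first and for the last position of each segment.

The anchors at positions $1$ and $N$ are $a$ and $b$. The last anchor of each segment has an arc to the first anchor of the next. Both anchors of a segment lie in the same band, which we denote by $\lambda(i)$ for each position $i$ of the segment. Moreover:

- (P1) If $i<i'$ and $\lambda(i)<\lambda(i')$, then $i\notin Z$ and $i'\notin A$.
- (P2) For all $j$, we have $|\{i\in A:\lambda(i)>j\}|+|\{i\in Z:\lambda(i)<j\}|\ge N-g-3B$.
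- (P3) For all $j$, at most $2B$ positions $i\in A\cup Z$ have $\lambda(i)=j$.

A walk $(v_1,\dots,v_N)$ *follows* the plan if it agrees with the anchors and each $v_i$ lies in band $\lambda(i)$.

All plans can be listed in $(g|D|)^{O(\rho)}$ time.

**Lemma 13.** *Every $(a,b)$-walk $(v_1,\dots,v_N)$ follows some plan.*

*Proof.* An arc that raises the band by $t$ climbs over $t$ integers congruent to $\sigma-1$ modulo $B$. By (1), there is therefore an offset for which the increases of the band along the walk sum to at most $g/B\le\rho$. Fix this offset, and let $\lambda(i)$ be the band of $v_i$.

Call a band $j$ *inner* if $\lambda(N)<j<\lambda(1)$, and let $\nu$ be the number of inner bands. For an inner band $j$, let $\alpha$ be the first position in a band below $j$, and let $\beta$ be the last position in a band above $j$. Define
$$A_j=[\alpha-B,\alpha-1]\qquad\text{and}\qquad Z_j=[\beta+1,\beta+B].$$

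By (L1), getting from a band above $j$ to a band below $j$ takes at least $B+1$ arcs. Hence $A_j,Z_j\subseteq[N]$, no position of $A_j$ is in a band above $j$, and no position of $Z_j$ is in a band below $j$. By the choice of $\alpha$ and $\beta$, both intervals thus lie entirely in band $j$. They may overlap.

Let $A=\bigcup_jA_j$ and $Z=\bigcup_jZ_j$. Property (P3) is immediate. Property (P1) holds because no position in a lower band precedes a position of $A_j$, and no position in a higher band follows a position of $Z_j$.

Since $\lambda(1)-\lambda(N)\le\nu+1$, we have $h(a)-h(b)\le(\nu+2)B-1$. Therefore
$$N\le1+g+h(a)-h(b)\le g+(\nu+2)B.$$
Each inner band other than $j$ contributes $B$ to the left side of (P2). That side is thus at least $(\nu-1)B\ge N-g-3B$.

It remains to choose the segments. From $\nu B\le k\le2g$ we get $\nu\le2\rho$. The band increases at most $\rho$ times and decreases at most $\rho+\nu+1$ times. Cut $[N]$ at these changes and at both ends of all $A_j$ and $Z_j$. This makes at most $2\rho+5\nu+1\le12\rho+1$ cuts. Take the anchors from the walk. ∎

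**The program of a plan.** Let $u=4\rho(2g+1)$, and let $\varphi$ map the colors to $[u]$. Given a plan, call the positions in $A\cup Z$ *special*.

We process the segments by decreasing band. Within a band, the special segments come first. Each segment is processed from left to right. At position $i$ we pick a vertex $v_i$, whose *value* is $e_i=\varphi(c(v_i))$. We keep the set $M$ of values of the special positions processed so far in the current band, and we empty $M$ when a new band begins. A pick is allowed if

- $v_i$ lies in band $\lambda(i)$ and equals the anchor at $i$, if there is one;
- $(v_{i-1},v_i)$ is an arc, unless $i$ begins a segment;
- $e_i\notin M$.

The pick first checks $e_i$, unless $i\in Z$. It then inserts $e_i$, unless $i\in A$.

This defines a program $\Gamma$. Its states record the current position, the last vertex picked, and $M$. Each allowed pick is a path of two arcs between states. The initial state is the source, and all final states have an unlabeled arc to the sink. Every source–sink path of $\Gamma$ describes an $(a,b)$-walk that follows the plan.

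By (P3) we have $|M|\le2B$. Since $u/B\le12\rho^2$, it follows that
$$|\Gamma|\le(g|D|)^{O(1)}\sum_{i\le2B}\binom ui\le(g|D|)^{O(1)}\rho^{O(B)}.\tag{2}$$

**Lemma 14.** *Every safe source–sink path of $\Gamma$ describes a colorful walk. Conversely, if a colorful walk follows the plan and $\varphi$ is injective on its colors, then $\Gamma$ has a safe source–sink path of width at most $g+3B$.*

*Proof.* (⇒) Suppose that $c(v_i)=c(v_{i'})$ with $i<i'$. Then $e_i=e_{i'}$, and (L2) gives $\lambda(i)\le\lambda(i')$.

If $\lambda(i)<\lambda(i')$, then $i'$ is processed before $i$. By (P1), the common value is inserted at $i'$ and checked at $i$, which contradicts safety.

If $\lambda(i)=\lambda(i')$, consider the position that is processed first. If it is special, then its value is in $M$, and the other pick is not allowed. Otherwise neither position is special, so the value is inserted and later checked. This again contradicts safety.

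(⇐) All values are distinct, so all picks are allowed. Each position checks before it inserts, so the resulting path is safe. For the same reason, each position contributes at most one to the width at any vertex of this path.

While band $j$ is processed, a position $i\in A$ with $\lambda(i)>j$ contributes nothing: it is finished and has inserted nothing. A position $i\in Z$ with $\lambda(i)<j$ also contributes nothing: it has not been reached and will check nothing. By (P2), the width is at most $g+3B$. ∎

*Proof of Theorem 7.* By Lemma 9, it suffices to solve $g$-short instances. Apply Lemma 10 to the set of colors with $L=2g+1$. For every map in the family and every plan, run the algorithm of Lemma 11 on the program $\Gamma$ with $K=g+3B\le u$. Accept if some run accepts. By Lemmas 13 and 14, the answer is correct.

For fixed $\rho$ we have $u=O(g)$. Using (2), the total time is
$$2^{\,g+O(g\log\rho/\rho)+o(g)}\cdot|D|^{O(\rho)}.$$
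Taking $\rho=\lceil C\varepsilon^{-1}\log\varepsilon^{-1}\rceil$ for a sufficiently large absolute constant $C$ proves the theorem. ∎

## 5 Timed feedback vertex number

The factor $x!$ in [7] comes from guessing the order in which a solution visits the appearances in the feedback set. We avoid this guess.

**Theorem 15.** *Given a timed feedback vertex set $X$ of size $x$, Short Restless Temporal Path can be solved deterministically in $3^x|\mathcal G|^{O(1)}$ time and polynomial space. If no set is given, it can be solved in $4^x|\mathcal G|^{O(1)}$ time, where $x$ is the timed feedback vertex number.*

**Paths without an order.** A *selection* is a set $Q$ of time edges with the following properties. Each of $s$ and $z$ is incident with exactly one member of $Q$. Every other vertex is incident with no member, or with exactly two members whose stamps differ by at most $\Delta$.

We assign costs to the vertices. If $t$ is the stamp at $s$, then $s$ has cost $t$. If $t$ is the stamp at $z$, then $z$ has cost $\ell-t$. A vertex with two stamps $t,t'$ has cost $|t-t'|$, and an untouched vertex has cost zero. The cost of $Q$ is the sum of these costs.

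**Lemma 16.** *There is a Δ-restless temporal $(s,z)$-path of length at most $k$ if and only if there is a selection of cost $\ell$ that touches at most $k+1$ vertices.*

*Proof.* (⇒) The time edges of the path form a selection, and its cost telescopes to $\ell$.

(⇐) As a multigraph, a selection is a disjoint union of one $(s,z)$-path and some cycles. Let $t_1,\dots,t_j$ be the stamps along the path, so that $j\le k$. All costs are non-negative, and hence
$$\ell\ \ge\ t_1+\sum_{i<j}|t_{i+1}-t_i|+(\ell-t_j).$$
This forces $t_1\le\dots\le t_j$, so the path is temporal and Δ-restless. ∎

**A polynomial for selections.**

**Lemma 17.** *One can construct in polynomial time a monotone circuit for a homogeneous polynomial $\Phi$ of degree $2x$ in variables $(y_\xi)_{\xi\in X}$ such that $\Phi$ contains the monomial $\prod_\xi y_\xi^2$ if and only if the instance is a yes-instance. The coefficients of the polynomial at each gate sum to at most $|\mathcal G|^{O(|V|)}$.*

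*Proof.* Call a time edge *hit* if it has an endpoint in $X$. For each hit edge, fix one such endpoint as its *hub*, and call its other vertex its *owner*. An *end* at a vertex $v$ is one of the following:

- a time edge incident with $v$ that is not hit;
- a hit edge owned by $v$;
- an appearance $(v,t)\in X$, which stands for an unspecified hit edge with this hub.

Every end has a time stamp. A *state* of $v$ is a multiset $S$ of ends at $v$ in which only appearances may be repeated. For $v\in\{s,z\}$, it has exactly one end. For any other vertex, it is empty or has two ends whose stamps differ by at most $\Delta$. Its cost is defined from these stamps as above. Each vertex has $O(|\mathcal G|^2)$ states.

Let $m_S(\xi)$ be the multiplicity of the appearance $\xi$ in $S$, and set
$$\mu_v(S)=\prod_{\text{hit edges }e\in S}y_{\operatorname{hub}(e)}\ \cdot\prod_{\xi\in X\cap(\{v\}\times[\ell])}y_\xi^{\,2-m_S(\xi)}.$$

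An assignment $(S_v)_{v\in V}$ of states is *consistent* if each time edge that is not hit lies in the states of both of its vertices or of neither. Let $\Phi$ be the sum of $\prod_v\mu_v(S_v)$ over all consistent assignments with total cost $\ell$, at most $k+1$ non-empty states, and total degree $2x$.

*Correctness.* Let $\xi=(v,t)\in X$. The exponent of $y_\xi$ in $\prod_w\mu_w(S_w)$ is two exactly if the number of chosen hit edges with hub $\xi$ equals $m_{S_v}(\xi)$.

Suppose that this holds for all $\xi$, and let $Q$ be the set of time edges occurring in the states. At each vertex $v$, the incident members of $Q$ have the same multiset of stamps as $S_v$. So $Q$ is a selection as in Lemma 16.

Conversely, take such a selection. At each vertex $v$, list the incident members, and replace each hit edge whose hub is an appearance of $v$ by that hub. This gives a consistent assignment that contributes $\prod_\xi y_\xi^2$ to $\Phi$.

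*The circuit.* Consistency constrains only pairs of vertices that are adjacent in the forest $G_\downarrow(\mathcal G-X)$. Root its trees. With three auxiliary variables $\alpha,\beta,\gamma$, define
$$T[v,S]=\mu_v(S)\,\alpha^{\operatorname{cost}(S)}\beta^{\min\{1,|S|\}}\gamma^{\deg\mu_v(S)}\prod_{w\text{ child of }v}\ \sum_{S'}T[w,S'].$$
Here $S'$ ranges over the states of $w$ that agree with $S$ on those time edges between $v$ and $w$ that are not hit.

The product of $\sum_ST[r,S]$ over all roots $r$ has one term for each consistent assignment. Thus $\Phi$ is the sum of its coefficients of $\alpha^\ell\beta^j\gamma^{2x}$ for $j\le k+1$. All degrees in $\alpha,\beta,\gamma$ are polynomially bounded. Keeping a separate gate for each coefficient therefore gives a monotone circuit of polynomial size. Each gate sums over partial assignments, which gives the bound on the coefficients. ∎

**Computing the feedback set.** The next bound is stated in [7], with a proof through Subset Feedback Vertex Set. That reduction appears to have a gap,¹ so we give a different one.

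**Lemma 18.** *A minimum timed feedback vertex set can be computed in $4^x|\mathcal G|^{O(1)}$ time.*

*Proof.* In Group Feedback Vertex Set, the edges of a graph carry group elements. One has to delete at most $x$ vertices such that the labels along every remaining cycle multiply to the identity. Iwata et al. [13] solve this problem in $4^xn^{O(1)}$ time, even if the group is given only by an oracle.

Use the vertex set $V\times[\ell]$ and the group $\mathbb Z_2^{E}$, where $E$ is the edge set of $G_\downarrow(\mathcal G)$. Join any two appearances of the same vertex by an edge labeled zero. For each time edge $(e,t)$, join its endpoints by an edge labeled with the unit vector of $e$.

Now delete a set $X$ of appearances. A remaining cycle with non-zero sum projects to a closed walk in $G_\downarrow(\mathcal G-X)$ that uses some edge an odd number of times. A forest has no such walk.

Conversely, let $G_\downarrow(\mathcal G-X)$ contain a cycle. Choose a surviving time edge for each of its edges, and link consecutive time edges by zero-labeled edges where necessary. This gives a remaining cycle with non-zero sum. Hence the two problems have the same solutions, and we try $x=0,1,2,\dots$ in turn. ∎

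¹ *In the version of [7] that we consulted, the two sides of an edge gadget may use different time stamps. Take the complete graph on $[n]$ in which $\{i,j\}$ has the stamps $i$ and $j$. The $n$ appearances $(i,i)$ hit all time edges. In the constructed instance, however, disabling the gadget of $\{i,j\}$ requires deleting the copy of $(i,j)$ or of $(j,i)$, so $\Omega(n^2)$ deletions are needed.*

*Proof of Theorem 15.* Let $\omega$ be a primitive third root of unity, and compute
$$\sum_{y\in\{1,\omega,\omega^2\}^X}\Phi(y)\prod_{\xi\in X}y_\xi .$$
A monomial of $\Phi$ contributes $3^x$ times its coefficient if all its exponents are congruent to $2$ modulo $3$. Otherwise it contributes zero. As the exponents are non-negative and sum to $2x$, only $\prod_\xi y_\xi^2$ can contribute. By Lemma 17, the sum is non-zero exactly for yes-instances.

The $3^x$ evaluations are carried out one at a time in $\mathbb Z[\omega]$, on numbers of polynomial bit length. This proves the first statement. The second follows with Lemma 18. ∎

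**Tightness.** We can now add the converse of Theorem 1.

**Corollary 19.** *The following are equivalent.*

1. FPT = W[1].
2. *Short Restless Temporal Path can be solved in $2^{o(k-d)}|\mathcal G|^{O(1)}$ time.*
3. *Short Restless Temporal Path can be solved in $2^{o(k)}|\mathcal G|^{O(1)}$ time.*
4. *Restless Temporal Path can be solved in $2^{o(x)}|\mathcal G|^{O(1)}$ time, given a timed feedback vertex set of size $x$.*

*Proof.* Statement 2 implies 3, and each of 3 and 4 implies 1 by Theorem 1.

Assume 1. By Koana and Kumabe [14, Theorem 1.2], one can then decide in $2^{o(p)}|C|^{O(1)}$ time whether the polynomial of a monotone circuit $C$ has a multilinear monomial of degree $p$.

For a $g$-short instance, the sum of $\prod_iy_{c(v_i)}$ over all $(a,b)$-walks of the given length has a monotone circuit of polynomial size and degree at most $2g+1$. Its multilinear terms come from the colorful walks. Lemma 9 and the reduction in the proof of Theorem 5 now give 2.

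For 4, substitute $y_\xi'+y_\xi''$ for each $y_\xi$ in $\Phi$. The result has a multilinear monomial of degree $2x$ exactly if $\Phi$ contains $\prod_\xi y_\xi^2$. ∎

## 6 Conclusion

We have lowered the base for the parameter $k-d$ from 4 to $2+\varepsilon$, without randomization, and we have made the dependence on the timed feedback vertex number single-exponential. Both exponents are optimal up to a constant factor unless FPT = W[1].

Two questions remain open. First, we have not obtained time $2^{k-d}|\mathcal G|^{O(1)}$: guessing the anchors makes the degree of our polynomial grow as $\varepsilon$ shrinks. Second, we do not know whether the bases 3 and 4 in Theorem 15 are best possible.
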